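\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\MW}{MW}

\begin{document}

\title[A Torelli Theorem for Lagrangian Fibrations]{A Torelli Theorem for Lagrangian Fibrations and Automorphisms Acting Trivially on Cohomology}
\author{Claude}
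\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isogeny from a very general fibre of a semistable Lagrangian fibration to a fibre of another one comes from an isomorphism of the bases and an isogeny of the whole families, provided that the infinitesimal variation of the fibres is not diagonal. The total spaces may be singular and of any deformation type. In particular, the period map is birationally the quotient by a finite group, which we relate to the automorphisms acting trivially on the second cohomology. We check the hypotheses and compute this group for standard fibrations of all four known types of hyperk\"ahler manifolds.
\end{abstract}

\maketitle

\section*{Introduction}
The automorphisms of a hyperk\"ahler manifold $X$ are usually studied through the representation
\[\nu\colon\aut(X)\rightarrow O(H^2(X,\Z)).\]
Its kernel is the part that lattice theory cannot see. This finite group is invariant under deformation by Hassett--Tschinkel \cite{HT}, a result recently extended to singular varieties by Denisi--Onorati \cite{DO}. It is trivial for Hilbert schemes of K3 surfaces \cite{Bea} and was computed for generalised Kummer varieties in \cite{BNS}. Mongardi and Wandel \cite{MW} showed that it is trivial for O'Grady's tenfold and equal to $(\Z/2\Z)^{8}$ for O'Grady's sixfold.

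Their argument uses a Lagrangian fibration $\pi\colon X\to B$. An element of $\ker\nu$ carries each fibre to an isomorphic one, so one is led to ask which fibres of $\pi$ are isomorphic. In other words, one has to understand the fibres of the period map $\wp$ from $B$ to the moduli space of polarised abelian varieties. For the tenfold they answer this for one linear system on a carefully chosen K3 surface.

The general result in this direction is Matsushita's conjecture, proved by Bakker \cite{Bak} after work of van Geemen--Voisin \cite{vGV} and Dutta--Huybrechts \cite{DH}: the map $\wp$ is constant or generically finite. This says nothing about its degree. Sawon \cite[Prop.~7]{Saw} recovers certain fibrations from the map $\wp$, with the base given. For curves of high genus on general K3 surfaces, a single curve determines the surface \cite{Muk,Fey}. In this article we show that, under two hypotheses, the base and the family can be recovered from the isogeny classes of the fibres alone.

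We work with projective primitive symplectic varieties, smooth or not. We call $\pi$ \emph{semistable} if $B_{\rm reg}$ is simply connected, which is automatic for smooth $X$, and the local monodromy around every divisor of $B$ is unipotent. The derivative of $\wp$ is a linear system of quadrics. Roughly, we call $\pi$ \emph{diagonal} if at a general point these quadrics can be diagonalised simultaneously (see Definition~\ref{defn:diag}). Our main result is the following.

\begin{thm*}[Theorem~\ref{thm:torelli} and Corollary~\ref{cor:galois}]
Let $\pi\colon X\to B$ and $\pi'\colon X'\to B'$ be semistable Lagrangian fibrations, with $\pi$ not diagonal. Every isogeny from a very general fibre of $\pi$ to a smooth fibre of $\pi'$ extends to an isogeny of the associated abelian schemes, lying over an isomorphism $B\cong B'$.

In particular, $\wp$ maps $B/G$ birationally onto its image, where $G$ is the finite group of automorphisms of $B$ preserving $\wp$.
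\end{thm*}

This turns the method of \cite{MW} into a description of $\ker\nu$.

\begin{thm*}[Theorem~\ref{thm:kernel}]
Let $X$ be a projective hyperk\"ahler manifold of Picard number two whose transcendental lattice has no Hodge isometries except $\pm1$. Let $\pi$ be a semistable, non-diagonal Lagrangian fibration on $X$ with a rational section and Mordell--Weil group $\MW(\pi)$. Then
\[\ker\nu\cong\MW(\pi)\rtimes G\qquad\text{and}\qquad\deg\wp=|G|.\]
\end{thm*}

The proof has two steps. An isogeny as above puts two symplectic forms on one family of abelian varieties over a finite cover of an open subset of $B$. We first show that the two forms are proportional (Theorem~\ref{thm:unique}). Their quotient is an endomorphism of the Hodge bundle. If the fibration is not diagonal, it has an eigenspace of dimension at least two. The Ax--Schanuel theorem then leaves two possibilities: the endomorphism is a constant, or the symplectic form is exact over some algebraic curves. Hodge theory excludes the second. In the second step we observe that the periods of the symplectic form give local coordinates on the base, even along the discriminant. This forces the correspondence between $B$ and $B'$ to be unramified.

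Several ingredients have a history. The infinitesimal description of Lagrangian fibrations is that of Donagi--Markman \cite{DM}, and the endomorphism above is a symmetrizer of their cubic (cf.\ \cite{Hwa}). Functional transcendence was brought to bear on these period maps in \cite{Bak}. Coordinates along the discriminant were studied by Hwang--Oguiso \cite{HO}. Spreading out an isogeny and comparing infinitesimal variations is a standard method for Jacobians (cf.\ \cite{BP}).

We verify the hypotheses for fibrations of all four known deformation types, including both fibrations used in \cite{MW}. One consequence has a purely classical statement.

\begin{prop*}[Proposition~\ref{prop:cubic}]
Let $Y$ and $Y'$ be smooth cubic fourfolds. Suppose that the intermediate Jacobian of a very general hyperplane section $Z\subset Y$ is isogenous to that of a smooth hyperplane section $Z'\subset Y'$. Then the pairs $(Y,Z)$ and $(Y',Z')$ are projectively equivalent.
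\end{prop*}

Let us say what is not proved here. The diagonal case is left open, and it contains all fibrations with $\dim X\leq4$. We also do not decide whether $\ker\nu$ always acts faithfully on the total cohomology, which is known in dimension four \cite{JL}. A classification of hyperk\"ahler manifolds with $b_2\geq5$ has been announced, without a complete proof, in \cite{EM}. We do not use it.

Section~\ref{sec:prel} contains the background and the local study of semistable fibrations. The two steps of the proof occupy Sections~\ref{sec:unique} and~\ref{sec:torelli}, and Section~\ref{sec:kernel} deals with $\ker\nu$. The last three sections treat Beauville's two series and O'Grady's two examples.

\section{Preliminaries}\label{sec:prel}
Let $X$ be a projective \emph{primitive symplectic variety} of dimension $2n$. Thus $X$ is normal, $H^1(X,\mc O_X)=0$, and $H^0(X_{\rm reg},\Omega^2)$ is spanned by a symplectic form $\sigma$ which extends holomorphically to a resolution. The class of $\sigma$ comes from $H^2(X,\C)$, and this group carries the Beauville--Bogomolov form $q$, which satisfies the Fujiki relation (see \cite{BL}).

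Let $\pi\colon X\to B$ be a Lagrangian fibration onto a normal projective variety. All fibres have dimension $n$, and the general one is an abelian variety contained in $X_{\rm reg}$ \cite[Thm.~3]{Schw}. Let $U\subset B_{\rm reg}$ be the open set over which $\pi$ is smooth and let $\mc A\to U$ be the relative Albanese scheme. We write $\V=R^1\pi_*\Q|_U$, and denote by $\nabla$ the Gauss--Manin connection and by $F$ the Hodge bundle. An ample class $h$ on $X$ gives a polarisation $Q$ of $\V$ and a period map $\wp$ from $U$ to a coarse moduli space of polarised abelian varieties.

Contraction with $\sigma$ defines an algebraic isomorphism
\[\theta\colon T_U\rightarrow F,\]
which we regard as an $F$-valued one-form. Its value on a flat family of one-cycles is the integral of $\sigma$ along these cycles, which is a closed one-form. Hence $\nabla\theta=0$.

For $x\in T_bU$ let $\Phi_x$ be the quadric $\Phi_x(u,v)=Q(\nabla_xu,v)$ on $F_b$. The map $x\mapsto\Phi_x$ is the derivative of the local period map. Recall that an endomorphism is \emph{regular} if all its eigenspaces have dimension one or, equivalently, if it has a cyclic vector.

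\begin{defn}\label{defn:diag}
The fibration $\pi$ is \emph{diagonal} if, for general $b\in U$, some regular endomorphism of $F_b$ is self-adjoint for all the quadrics $\Phi_x$. It is \emph{semistable} if $B_{\rm reg}$ is simply connected and the local monodromy of $\V$ around every prime divisor of $B$ is unipotent.
\end{defn}

The first condition on $b$ is constructible. It holds if the $\Phi_x$ are simultaneously diagonalisable, and it always holds for $n\leq2$. In examples we will use the following test.

\begin{lem}\label{lem:test}
Suppose that $x\mapsto\Phi_x$ is injective on $T_bU$ and that a regular endomorphism $T$ of $F_b$ is self-adjoint for all $\Phi_x$. Then some $\Phi_x$ has rank one. Moreover, $Z=\operatorname{Spec}\C[T]$ embeds in $\PP(F_b^*)$, and the elements of $\Sym^2F_b$ annihilated by all $\Phi_x$ are exactly the quadrics containing $Z$.
\end{lem}
\begin{proof}
A cyclic vector identifies $F_b$ with the algebra $R=\C[T]$, and this defines the embedding. The quadrics for which $T$ is self-adjoint are the forms $(r,r')\mapsto\phi(rr')$ with $\phi\in R^*$. They form a space of dimension $n$, so they are precisely the $\Phi_x$. Their annihilator is the kernel of $\Sym^2R\to R$. Taking for $\phi$ a character of $R$ gives a quadric of rank one.
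\end{proof}

Next we state the two deep results that we need.

\begin{thm}[Bakker]\label{thm:bakker}
The period map of a Lagrangian fibration of a primitive symplectic variety is constant or generically finite onto its image.
\end{thm}
\begin{proof}
\cite{Bak}.
\end{proof}

\begin{thm}[Mok--Pila--Tsimerman]\label{thm:AS}
Let $M$ be an arithmetic quotient of the Siegel space $\mathfrak H_n$ and let $\mc G\subset\mathfrak H_n\times M$ be the graph of the quotient map. Let $Z\subset\mathfrak H_n\times M$ be an algebraic subvariety and $Z_0$ an irreducible component of $Z\cap\mc G$ with $\dim Z_0>\dim Z-\dim M$. Then the image of $Z_0$ in $M$ lies in a proper weakly special subvariety.
\end{thm}
\begin{proof}
\cite[Thm.~1.1]{MPT}.
\end{proof}

The following lemma says that $\theta$ remembers the ample class of the base.

\begin{lem}\label{lem:class}
Let $p\colon\widetilde W\to B$ be surjective and generically finite, with $\widetilde W$ smooth and projective. The pullback of the $(1,1)$-form $iQ(\theta,\bar\theta)$ has integrable coefficients on $\widetilde W$ and defines a closed current. The class of this current is a non-zero multiple of the pullback of an ample class of $B$.
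\end{lem}
\begin{proof}
Since $B$ is normal and $\pi$ is equidimensional, the fibres carry multiplicities which make them a continuous family of $n$-cycles \cite[I.3.17]{Kol}. Integration over these cycles is a morphism $R^{2n}\pi_*\R\to\R_B$. It defines maps $\pi_*\colon H^{k+2n}(X,\R)\to H^k(B,\R)$ which commute with base change.

By the projection formula, $\pi^*$ is injective on $H^2(B,\R)$. Its image is a Hodge substructure, which is isotropic by the Fujiki relation. It is therefore of type $(1,1)$, and it is a line because $q$ is Lorentzian on real $(1,1)$-classes. Thus $\omega=\pi_*(\sigma\bar\sigma h^{n-1})$ is a multiple of an ample class.

Let $\tilde\pi\colon\widetilde X\to\widetilde W$ be a resolution of the main component of $X\times_B\widetilde W$. Then $p^*\omega$ is the class of the direct image of the smooth closed form $\sigma\wedge\bar\sigma\wedge h^{n-1}$ on $\widetilde X$, where $h$ is represented by a Fubini--Study form. This direct image has integrable coefficients, since $\tilde\pi$ is generically a submersion. On a dense open set it is a non-zero constant multiple of $p^*iQ(\theta,\bar\theta)$. It is positive and non-zero, so $\omega\neq0$.
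\end{proof}

We end this section with two properties of semistable fibrations.

\begin{lem}\label{lem:local}
Let $\pi$ be semistable and let $b$ be a general point of a prime divisor $D\subset B$. Let $N$ be the logarithm of the local monodromy of $\V_\C$ and $I=\ker N$.
\begin{enumerate}
\item[a)] The rank of $N$ is at most one.
\item[b)] There is a holomorphic immersion of germs $a\colon(B,b)\to(I^*,0)$ such that $\langle da,\gamma\rangle=Q(\theta,\gamma)$ for all $\gamma\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose coordinates $t=t_1,\dots,t_n$ at $b$ with $D=\{t=0\}$. Let $\overline F$ be the extension of $F$ to a subbundle of Deligne's canonical extension of $\V\otimes\mc O$. We use the following consequences of Schmid's theorems \cite{Schm} in weight one. A holomorphic section of $F$ extends to $\overline F$ if its Hodge norm is square integrable. The norms of sections of $\overline F$ grow at most logarithmically. Finally, the limit mixed Hodge structure satisfies
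\[\overline F_b\cap\im N=0\qquad\text{and}\qquad N(\overline F_b)=\im N.\]

By Lemma~\ref{lem:class} the sections $\theta(\partial_i)$ are square integrable, so $\theta$ extends to a map $T_B\to\overline F$. The fibre integral of $\sigma^n\wedge\bar\sigma^n$ is a constant multiple of $\|\det\theta\|^2$. If $\det\theta$ vanished along $D$, the form $\sigma^n/\pi^*t$ would be locally square integrable on $X_{\rm reg}$. This is impossible, because it has a pole along a divisor. So $\theta\colon T_B\to\overline F$ is an isomorphism near $b$.

For $i>1$ we have $\nabla_{\partial_1}\theta(\partial_i)=\nabla_{\partial_i}\theta(\partial_1)$, and the right hand side has no pole. Taking residues shows that $N$ kills the hyperplane $\theta(T_bD)$ of $\overline F_b$. This proves a).

The elements $\gamma\in I$ are holomorphic flat sections of the canonical extension. Hence the forms $Q(\theta,\gamma)$ are holomorphic and closed near $b$, and we obtain $a$ by integrating them. If $x\in T_bB$ satisfies $da(x)=0$, then $\theta(x)$ lies in $\overline F_b\cap I^\perp=\overline F_b\cap\im N=0$. Thus $x=0$.
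\end{proof}

\begin{lem}\label{lem:dense}
If $\pi$ is semistable, then the monodromy group of $\V$ is Zariski dense in the symplectic group, and $\wp$ is generically finite onto its image.
\end{lem}
\begin{proof}
Let $V$ be a fibre of $\V_\C$. A resolution of $X$ has $b_1=0$, so $V$ has no invariant vectors by the invariant cycle theorem.

The invariants of $\Lambda^2V$ form a line, by the following well-known argument. We may assume that $n\geq2$ and that $X$ is $\Q$-factorial. The second cohomology of a resolution is then spanned by $H^2(X)$ and by exceptional divisors, and these miss a general fibre $X_b$. Let $\ell$ be the pullback of an ample class of $B$. The Fujiki relation shows that $\int_{X_b}\alpha^n$ is proportional to $q(\alpha,\ell)^n$. Hence, for real $\alpha\in\ell^\perp$, the $(1,1)$-class $\alpha|_{X_b}$ satisfies $\alpha h^{n-1}=\alpha^2h^{n-2}=0$ on $X_b$. It vanishes by the Hodge index theorem, and the claim follows from the invariant cycle theorem.

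As $B_{\rm reg}$ is simply connected, the monodromy group is generated by the conjugates of the local monodromies. By Lemma~\ref{lem:local} the non-trivial ones are transvections $\exp N_\delta$, with $N_\delta=Q(\,\cdot\,,\delta)\delta$ and $\delta$ in some set $\Sigma\subset V$. This set spans $V$, since $\Sigma^\perp$ consists of invariant vectors. It is not the union of two non-empty orthogonal subsets, since their spans would give two independent invariant alternating forms.

A subspace stable under all $N_\delta$ contains every $\delta\in\Sigma$ to which it is not orthogonal. It is therefore $0$ or $V$. By \cite[Lemme~5.11]{Del74}, an irreducible Lie subalgebra of $\mathfrak{sp}(V)$ generated by such elements $N_\delta$ is all of $\mathfrak{sp}(V)$. This proves the first assertion. In particular $\wp$ is not constant, and Theorem~\ref{thm:bakker} gives the second.
\end{proof}

\section{Uniqueness of the Symplectic Form}\label{sec:unique}
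The aim of this section is the following theorem. We omit pullbacks from the notation.

\begin{thm}\label{thm:unique}
Let $\pi$ be semistable and not diagonal. Let $W\to U$ be an \'etale morphism from an irreducible variety, and let $\theta'$ be an algebraic section of $\Omega^1_W\otimes F$ with $\nabla\theta'=0$. Then $\theta'$ is a constant multiple of $\theta$.
\end{thm}

We may replace $W$ by dense open subsets and by connected finite \'etale covers. By Lemma~\ref{lem:dense} we may thus assume that the period map lifts to an immersion $W\to M$, where $M$ is the quotient of $\mathfrak H_n$ by a torsion free arithmetic group. By the same lemma a very general point of $W$ is \emph{Hodge generic}, that is, its Mumford--Tate group is $\mathrm{GSp}_{2n}$. We need two lemmas.

\begin{lem}\label{lem:rank}
Let $D\subset W$ be a germ of a complex submanifold at a Hodge generic point $w$. Let $\beta\colon T_D\to F|_D$ be holomorphic of constant rank with $\nabla\beta=0$. Then $\beta$ is zero or injective.
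\end{lem}
\begin{proof}
Suppose that it is neither. Trivialise $\V_\C$ near $w$, with fibre $V$, and write $\beta=d\phi$ for a map $\phi\colon D\to V$. By the constant rank theorem, the fibre of $\phi$ through $w$ has positive dimension, and the image of $d\phi$ is constant along it. So there is a non-zero vector $v\in V$ which lies in $F$ at all points of this fibre.

The Lagrangian subspaces of $V$ containing $v$ form a subvariety of codimension $n$ in the Lagrangian Grassmannian. Let $\mathfrak H_v$ be its intersection with $\mathfrak H_n$, and let $Y\subset M$ be the closure of the image of $W$. Then $Z=\mathfrak H_v\times Y$ has the same dimension as $M$. The fibre of $\phi$ gives a component of $Z\cap\mc G$ of positive dimension. By Theorem~\ref{thm:AS}, the image of $w$ lies on a proper weakly special subvariety of positive dimension.

The weakly special subvarieties through a Hodge generic point correspond to normal subgroups of the adjoint group. Since $\mathrm{PGSp}_{2n}$ is simple, they are the point itself and $M$. This is a contradiction.
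\end{proof}

\begin{lem}\label{lem:exact}
Let $C\subset W$ be a smooth affine algebraic curve. There is no holomorphic section $\psi$ of $F|_C$ with $\theta|_C=\nabla\psi$.
\end{lem}
\begin{proof}
Put $X_C=X\times_BC$. As $C$ is affine, the Leray spectral sequence identifies $H^1(C,\V_\C)$ with the space of classes in $H^2(X_C,\C)$ which vanish on the fibres. Up to sign, $[\theta|_C]$ corresponds to the class of the pullback of $\sigma$. This pullback is non-zero because $\theta|_C\neq0$, and it extends holomorphically to a smooth projective compactification of $X_C$. The class of such a form in $H^2(X_C,\C)$ is non-zero \cite[Cor.~3.2.13]{Del71}. Hence $\theta|_C$ is not exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Write $\theta'=T\theta$, where $T$ is an algebraic endomorphism of $F$. Pairing the equations $\nabla\theta=0$ and $\nabla\theta'=0$ with $v\in F$ gives
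\[\Phi_x(\theta y,v)=\Phi_y(\theta x,v),\qquad\Phi_x(T\theta y,v)=\Phi_y(T\theta x,v).\]
Using the first identity, then the second, and then the first again, we find
\[\Phi_z(T\theta x,\theta y)=\Phi_y(T\theta x,\theta z)=\Phi_x(T\theta y,\theta z)=\Phi_z(\theta x,T\theta y).\]
So $T$ is self-adjoint for all $\Phi_z$. As $\pi$ is not diagonal, $T$ is not regular at a general point. After shrinking $W$ and passing to a finite cover, we obtain a regular function $\lambda$ on $W$ with
\[\dim\ker(T-\lambda)\geq2\]
at every point. Put $\beta=\theta'-\lambda\theta$. Shrinking further, we may assume that $d\lambda$ is either identically zero or nowhere zero, and that $\beta$ has constant rank on $\ker d\lambda$.

The restriction of $\beta$ to a level set of $\lambda$ is closed. It is not injective, since the level set has codimension at most one. By Lemma~\ref{lem:rank}, $\beta$ vanishes on $\ker d\lambda$ at Hodge generic points, and hence everywhere. If $\lambda$ is constant, this is the assertion of the theorem.

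Otherwise $\beta=\psi\,d\lambda$ for an algebraic section $\psi$ of $F$. Applying $\nabla$ gives
\[d\lambda\wedge(\theta-\nabla\psi)=0.\]
Thus $\theta=\nabla\psi$ on the level sets of $\lambda$. These are algebraic varieties of dimension $n-1\geq1$, in contradiction to Lemma~\ref{lem:exact}.
\end{proof}

\section{The Torelli Theorem}\label{sec:torelli}
We now compare two fibrations. Objects attached to the second one carry a prime.

\begin{thm}\label{thm:torelli}
Let $\pi\colon X\to B$ and $\pi'\colon X'\to B'$ be semistable Lagrangian fibrations of projective primitive symplectic varieties, with $\pi$ not diagonal. Let $b\in U$ be very general, let $b'\in U'$ be arbitrary, and let $\varphi\colon\mc A_b\to\mc A'_{b'}$ be an isogeny. Then there is an isomorphism $f\colon B\to B'$ with $f(b)=b'$ such that $\varphi$ extends to an isogeny $\mc A\to f^*\mc A'$ over $U\cap f^{-1}(U')$.
\end{thm}
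\begin{proof}
The triples $(b,b',\varphi)$ are parametrised by a union of components of the relative Hom scheme over $U\times U'$, hence by countably many irreducible varieties. As $b$ is very general, our triple lies on one of them, say $H$, which dominates $U$.

Only countably many polarised abelian varieties are isogenous to a given one. Since $\wp$ is generically finite, the map $H\to U'$ is generically finite onto its image. Therefore $\dim H=n$, and $H$ dominates $U'$ as well. Let $W\subset H$ be a dense open subset on which both projections $p$ and $p'$ are \'etale.

On $W$ the universal isogeny identifies $p'^*\V'$ with $p^*\V$ as variations of Hodge structure. The monodromy on $W$ is still Zariski dense, so $Q'$ is a constant multiple of $Q$. By Theorem~\ref{thm:unique}, $p'^*\theta'$ is a constant multiple of $p^*\theta$, and the constant is not zero. After rescaling $Q'$ and $\sigma'$ we have
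\[Q'=Q\qquad\text{and}\qquad p'^*\theta'=p^*\theta.\]
Let $\Gamma$ be the normalisation of the closure of the image of $W$ in $B\times B'$.

\emph{Step 1: $\Gamma$ is finite over $B$ and over $B'$.} Let $\widetilde W$ be a smooth projective compactification of $W$ which maps to $\Gamma$. By Lemma~\ref{lem:class}, the pullbacks to $\widetilde W$ of ample classes of $B$ and of $B'$ are proportional. So a curve in $\Gamma$ contracted by one projection is contracted by both, and there is no such curve.

\emph{Step 2: both projections of $\Gamma$ are \'etale in codimension one.} Let $\widehat W$ be the normalisation of $\Gamma$ in the function field of $W$. Let $w$ be a general point of a prime divisor $E\subset\widehat W$. By Step 1, $p(w)$ and $p'(w)$ are general points of prime divisors of $B$ and $B'$. Let $N$ and $N'$ be the logarithms of the local monodromies there.

The logarithm of the monodromy around $E$ is a positive multiple of both $N$ and $N'$. Hence $N$ and $N'$ have the same kernel $I$. Lemma~\ref{lem:local} provides immersions
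\[a\colon(B,p(w))\to(I^*,0),\qquad a'\colon(B',p'(w))\to(I^*,0).\]
The maps $a\circ p$ and $a'\circ p'$ have the same differential and vanish at $w$, so they are equal. Finite surjective maps between normal varieties are open. Thus $a$ and $a'$ embed the two germs onto the same submanifold of $I^*$, and near $w$ we have
\[p'=(a'^{-1}\circ a)\circ p.\]
The corresponding branch of the image of $\Gamma$ in $B\times B'$ is therefore the graph of a biholomorphism. This proves Step 2, since every prime divisor of $\Gamma$ is the image of some $E$.

By purity of the branch locus, $\Gamma$ is \'etale over $B_{\rm reg}$ and over $B'_{\rm reg}$. Both are simply connected. So both projections are finite of degree one, and $\Gamma$ is the graph of an isomorphism $f$. In particular $f(b)=b'$.

\emph{Step 3: the isogeny descends.} Put $U''=U\cap f^{-1}(U')$. The local systems $f^*\V'$ and $\V$ on $U''$ become isomorphic on a normal subgroup of finite index of $\pi_1(U'')$. By Zariski density, the homomorphisms between them which commute with this subgroup form a line over $\Q$. The full group acts on this line through a character $\epsilon$ with values in $\{\pm1\}$, and $f^*\V'\cong\V\otimes\epsilon$.

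All local monodromies of both systems are unipotent, so $\epsilon$ is trivial on the loops around divisors. These loops normally generate $\pi_1(U'')$, and so $\epsilon$ is trivial. Hence the map induced by the universal isogeny on integral first cohomology descends to a morphism of variations of Hodge structure on $U''$. It defines an isogeny $\mc A\to f^*\mc A'$. This is a closed section of the Hom scheme over $U''$ which contains a dense subset of $H$. It therefore passes through $(b,b',\varphi)$.
\end{proof}

From now on we write
\[G=\{f\in\aut(B)\mid\wp\circ f=\wp\}.\]
For semistable $\pi$ this group is finite by Lemma~\ref{lem:dense}.

\begin{cor}\label{cor:galois}
If $\pi$ is semistable and not diagonal, then $\wp$ induces a birational map from $B/G$ onto its image. Every $f\in G$ lifts to an isomorphism $\mc A\to f^*\mc A$ over a dense open set, uniquely up to sign.
\end{cor}
\begin{proof}
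Let $b$ be very general and $\wp(b)=\wp(b')$. Apply the theorem with $\pi'=\pi$ to an isomorphism of polarised abelian varieties $\mc A_b\to\mc A_{b'}$. The resulting isogeny has degree one and respects the polarisations, because this holds at $b$. Thus the resulting automorphism of $B$ lies in $G$, and $b'\in Gb$.

Since $b$ has trivial stabiliser in $G$, taking $b'=f(b)$ gives a lift of a given $f\in G$. It is unique up to sign because, by Lemma~\ref{lem:dense}, the generic fibre has endomorphism ring $\Z$.
\end{proof}

\begin{rmk}
Some hypothesis is needed. The $j$-map of a general elliptic K3 surface $S$ has degree $24$ and is not Galois. The induced fibrations on $S^{[n]}$ give such examples in every dimension. They are diagonal, and for $n\geq2$ they are not semistable. We do not know whether semistability alone suffices when $n\geq2$.
\end{rmk}

\section{The Kernel of $\nu$}\label{sec:kernel}
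In this section $X$ is smooth. An element of $\ker\nu$ fixes $h$ and the class defining $\pi$. It therefore acts on $B$ and preserves $\wp$, which gives a homomorphism $\ker\nu\to G$.

\begin{thm}\label{thm:kernel}
Let $X$ be a projective hyperk\"ahler manifold of Picard number two whose transcendental lattice has no Hodge isometries except $\pm1$. Let $\pi\colon X\to B$ be a semistable, non-diagonal Lagrangian fibration with a rational section. Then there is a split exact sequence
\[1\rightarrow\MW(\pi)\rightarrow\ker\nu\rightarrow G\rightarrow1,\]
and the degree of $\wp$ onto its image is $|G|$.
\end{thm}
\begin{proof}
Let $g$ be a birational self-map of $X$ which covers an automorphism of $B$. It acts on $H^2(X,\Z)$ by a Hodge isometry. On the N\'eron--Severi lattice, which has rank two, it fixes a non-zero isotropic vector, so it is the identity there. On the transcendental lattice it is $\pm1$. Hence $g^*\sigma=\pm\sigma$. If the sign is positive, then $g$ acts trivially on $H^2(X,\Z)$. In that case it fixes an ample class, so it is biregular and lies in $\ker\nu$.

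The section identifies $X$ birationally with $\mc A$. A map $x\mapsto\pm x+s$ with $s\in\MW(\pi)$ multiplies $\theta$, and hence $\sigma$, by the same sign $\pm1$. Every automorphism of the generic fibre has this form. So the kernel of $\ker\nu\to G$ is $\MW(\pi)$.

By Corollary~\ref{cor:galois}, each $f\in G$ has two lifts to $\mc A$ preserving the zero section, and they differ by $-1$. Exactly one of them preserves $\sigma$. These lifts lie in $\ker\nu$ and define the splitting.
\end{proof}

\begin{rmk}
By \cite{Bea} and \cite{MW}, the group $\ker\nu$ is trivial for manifolds of $K3^{[n]}$-type and of $Og_{10}$-type. For these, the period map of every fibration as in the theorem is birational onto its image.
\end{rmk}

In the remaining sections we denote by $\Delta\subset B$ the union of the divisors around which $\V$ has non-trivial monodromy. The isomorphism in Theorem~\ref{thm:torelli} maps $\Delta$ onto $\Delta'$. In the situation of Corollary~\ref{cor:galois}, the group $G$ preserves $\Delta$.

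\section{The Two Infinite Series}\label{sec:series}
Let $S\subset\PP^n$ be a K3 or abelian surface, embedded by a complete linear system $|L|$. Consider the moduli space of sheaves with Mukai vector $(0,L,1)$ for a generic polarisation, or its Albanese fibre if $S$ is abelian. This is a manifold of $K3^{[n]}$-type or of Kummer type \cite{Yos}, with a Lagrangian fibration over $|L|$. The fibre over a smooth curve $C$ is a torsor under the kernel of $J(C)\to\mathrm{Alb}(S)$.

\begin{prop}\label{prop:series}
Suppose that $S$ is projectively normal and cut out scheme-theoretically by quadrics. Then this fibration is semistable and not diagonal, and $G$ is the group of projective automorphisms of $S$.
\end{prop}

We will use the standard argument behind the Grauert--M\"ulich theorem (cf.\ \cite[Sect.~3.1]{HL}).

\begin{lem}\label{lem:GM}
Let $L$ be very ample on a smooth surface $S$ and let $E$ be a vector bundle of rank two. For smooth $C\in|L|$ let $M_C$ be the kernel of the evaluation map $T_C|L|\otimes\mc O_C\to N_C$. Suppose that for general $C$ the bundle $E|_C$ has a line subbundle $E_1$ with quotient $E_2$, where $\deg E_1>\deg E_2$ and $\Hom(M_C,E_1^{-1}\otimes E_2)=0$. Then $E$ has an invertible subsheaf which restricts to $E_1$ on a general $C$.
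\end{lem}
\begin{proof}
The $E_1$ form the relative Harder--Narasimhan filtration. They define a morphism over $S$ from an open part of the universal curve to $\PP(E)$. The relative tangent bundle of the universal curve over $S$ restricts to $M_C$ on $C$. So the relative derivative of this morphism lies in the above Hom group and vanishes. The fibres over $S$ are irreducible, so the morphism comes from a rational section of $\PP(E)$. Take the corresponding saturated subsheaf of $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
The Picard--Lefschetz formula shows that the fibration is semistable. The divisor $\Delta$ is not empty by Lemma~\ref{lem:dense}, so it is the dual variety of $S$.

Let $C$ be general and put $P=T_C|L|\subset H^0(N_C)=H^0(K_C)$. By the hard Lefschetz theorem $P$ is a complement to $H^0(\Omega^1_S)$, so we may identify it with the fibre of $F$. Let $e\in H^1(K_C^{-2})=H^0(K_C^3)^*$ be the class of
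\[0\rightarrow K_C^{-1}\rightarrow T_S|_C\rightarrow K_C\rightarrow0.\]
The Kodaira--Spencer class of $s\in P$ is $se$. Up to a constant we thus have $\Phi_s(u,v)=e(suv)$.

Suppose that the fibration is diagonal, and take $T$ and $Z$ as in Lemma~\ref{lem:test}. The quadrics containing $C\subset\PP(P^*)$ are annihilated by all $\Phi_s$, so they contain $Z$. Thus $Z$ is a divisor of degree $n$ on $C$. Identify $P$ with $\C[T]$. Since $T$ is self-adjoint for all $\Phi_s$, the number $e(suv)$ depends only on the product of $s$, $u$ and $v$ in $\C[T]$. Hence $e$ vanishes on all cubics containing $Z$. By projective normality, $\Sym^3P\to H^0(K_C^3)$ is onto, so $e$ vanishes on $H^0(K_C^3(-Z))$. This means that the inclusion $K_C(-Z)\to K_C$ lifts to $T_S|_C$.

If $S$ is abelian, then $C$ has genus $n+2$, and we have found a subsheaf of positive degree in a trivial bundle. This is absurd.

If $S$ is a K3 surface, then $C$ has genus $n\geq5$. The saturation $E_1$ of $K_C(-Z)$ has degree at least $n-2$, so $\deg(E_1^{-1}\otimes E_2)\leq-6$. The bundle $M_C$ is the kernel bundle of the canonical system, which is semistable of slope $-2$ by \cite{PR}. Lemma~\ref{lem:GM} now gives a subsheaf of $T_S$ of positive $L$-degree. This contradicts the semistability of $T_S$.

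So the fibration is not diagonal. Elements of $G$ preserve the dual variety, and by biduality they come from projective automorphisms of $S$. Conversely, such automorphisms clearly preserve $\wp$.
\end{proof}

\section{The Ten-Dimensional Case}\label{sec:og10}
For every smooth cubic fourfold $Y\subset\PP^5$, the family of intermediate Jacobians of the smooth hyperplane sections extends to a Lagrangian fibration of a projective manifold of $Og_{10}$-type over the dual space of $\PP^5$ \cite{LSV,Sac}.

\begin{prop}\label{prop:cubic}
This fibration is semistable and not diagonal, and $G=\aut(Y)$. If the intermediate Jacobian of a very general hyperplane section $Z\subset Y$ is isogenous to that of a smooth hyperplane section $Z'$ of a given smooth cubic fourfold $Y'$, then $(Y,Z)$ and $(Y',Z')$ are projectively equivalent.
\end{prop}
\begin{proof}
By the Picard--Lefschetz formula the fibration is semistable, and $\Delta$ is the dual variety of $Y$. Let $R$ be the Jacobian ring of a smooth hyperplane section. By Griffiths' residue calculus, the fibre of $F$ is $R_1$, and each $\Phi_x$ has the form
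\[(u,v)\mapsto\xi uv\in R_5\cong\C\]
for some $\xi\in R_3$. So $\Phi_x$ annihilates the partial derivatives of the equation of the threefold. If $\Phi_x$ had rank one, it would be evaluation at a point of $\PP^4$, and the threefold would be singular there. By Lemma~\ref{lem:test} the fibration is not diagonal.

Theorem~\ref{thm:torelli} gives a linear isomorphism of the bases which matches the dual varieties and sends $[Z]$ to $[Z']$. The remaining assertions follow by biduality.
\end{proof}

We turn to the model used in \cite{MW}. Let $S\to\PP^2$ be the double cover branched along a smooth sextic $\Sigma$, and let $H$ be the pullback of $\mc O(1)$. For a generic polarisation, the resolved moduli space with Mukai vector $2(0,H,2)$ is fibred over $|2H|$, the space of plane conics. The general fibre is the Jacobian of the preimage of a conic.

\begin{prop}\label{prop:sextic}
For every smooth sextic $\Sigma$ this fibration is semistable and not diagonal, and $G$ is the group of projective automorphisms of $\Sigma$.
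\end{prop}
\begin{proof}
The singular curves in $|2H|$ lie over singular conics and over conics tangent to $\Sigma$. These form the dual varieties of the Veronese surface and of the curve $\Sigma$ on it. In both cases the general curve is nodal and its dual graph has a loop. So the fibration is semistable, and $\Delta$ is the union of the two dual varieties.

Let $C\cong\PP^1$ be a general conic and $E=T_{\PP^2}(-\log\Sigma)$. The Kodaira--Spencer map $\kappa$ of the twelve points $C\cap\Sigma$ is the connecting map of
\[0\rightarrow\mc O_{\PP^1}(-10)\rightarrow E|_C\rightarrow N_C=\mc O_{\PP^1}(4)\rightarrow0.\]
The fibre of $F$ is $H^0(\mc O_{\PP^1}(4))$, and $\Phi_s(u,v)=\langle\kappa(s),uv\rangle$ under Serre duality.

Suppose that the fibration is diagonal. By Lemma~\ref{lem:test} some $\Phi_s$ has rank one. As the rational normal quartic is cut out by quadrics, $\kappa(s)$ is then evaluation at a point $y\in C$. It vanishes in $H^1(\mc O_{\PP^1}(-10)(y))$, so $s$ lifts to a section of $E|_C(y)$. Hence $E|_C$ has a line subbundle of degree at least $-1$, with quotient of degree at most $-5$.

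Since $M_C=\mc O_{\PP^1}(-1)^{\oplus4}$, Lemma~\ref{lem:GM} gives a subsheaf $\mc O_{\PP^2}(k)\subset E$ with $2k\geq-1$. So there is a non-zero vector field on $\PP^2$ tangent to $\Sigma$, which is impossible for a smooth sextic. Thus the fibration is not diagonal.

By biduality, elements of $G$ preserve the Veronese surface and the curve $\Sigma$ on it. Conversely, projective automorphisms of $\Sigma$ clearly preserve $\wp$.
\end{proof}

\section{The Six-Dimensional Case}\label{sec:og6}
Let $(A,H)$ be the Jacobian of a very general curve of genus two, with a symmetric theta divisor. As in \cite{MW}, consider the resolved Albanese fibre of the moduli space with Mukai vector $2(0,H,0)$. It is of $Og_6$-type and is fibred over $|2H|\cong\PP^3$. The fibre over a smooth curve $C$ is a torsor under the kernel of $J(C)\to A$.

\begin{prop}\label{prop:og6}
This fibration is semistable and not diagonal, and $G=A[2]$. In particular, its period map has degree $16$ onto its image.
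\end{prop}
\begin{proof}
A smooth curve $C\in|2H|$ is an \'etale double cover of a smooth plane section $\overline C$ of the Kummer quartic $K=A/\pm1$. We have $H^1(C,\Q)=H^1(\overline C,\Q)\oplus H^1(A,\Q)$, so $\V$ is the local system of the groups $H^1(\overline C,\Q)$. A general tangent plane of $K$ cuts out a quartic with a single node, and so does a general plane through a node of $K$. Hence the fibration is semistable, and $\Delta$ consists of the dual surface of $K$ and sixteen planes.

Let $\alpha,\beta$ be a basis of $H^0(\Omega^1_A)$, restricted to $C$. These forms are anti-invariant under the covering involution and have no common zero. The products $\alpha^2,\alpha\beta,\beta^2$ descend to $\overline C$. They define conics
\[q_1,q_2,q_3\in H^0(K_{\overline C}^2)=\Sym^2H^0(K_{\overline C}).\]
Since the classes of $\alpha$ and $\beta$ are flat, every $\Phi_x$ annihilates these conics.

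The quartic $q_1q_3-q_2^2$ vanishes on $\overline C$, and we claim that it is not zero. Otherwise unique factorisation gives $\alpha/\beta=q_1/q_2=l/m$ for linear forms $l,m\in H^0(K_{\overline C})$. Then the pullback of $l$ to $C$ vanishes on the divisor of $\alpha$, so it is a non-zero multiple of $\alpha$. This is impossible, because that pullback is invariant.

So $\overline C$ has the equation $q_1q_3=q_2^2$. A quadric $\Phi_x$ of rank one would be evaluation at a common zero of $q_1$, $q_2$ and $q_3$, and $\overline C$ would be singular there. By Lemma~\ref{lem:test} the fibration is not diagonal.

By biduality, an element of $G$ is a projective automorphism of $K$. It lifts to an automorphism of the variety $A$ which commutes with $-1$ and preserves the class of $H$. Up to $-1$, this is a translation by a point of $A[2]$. Conversely, these translations act faithfully on $|2H|$ and preserve $\wp$.
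\end{proof}

\begin{rmk}
By \cite{MW}, the group $\ker\nu$ of this sixfold is $A[2]\times A^*[2]$, and the second factor acts by translations of the fibres. The proposition identifies the first factor with the full Galois group of the period map.
\end{rmk}

\end{document}
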